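\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notnn}{Notation}

\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Bur}{Bur}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
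\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Slim}{\Sigma_{\mathrm{lim}}}
\newcommand{\Dmod}{\cD_{\mathrm{mod}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Magnetic satellite knots at arbitrary flux]{Spectral flow of Dirac operators with magnetic satellite knots at arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirac operator on $\S^3$ with one magnetic field line of flux $2\pi\alpha$, the line being a closed $N$-braid in a thin tube around a knot. As the tube shrinks, the spectrum converges, uniformly in $0\le\alpha\le1$, to the spectrum of the core with flux $2\pi N\alpha$ together with finitely many arithmetic progressions. These are located by the Berry holonomy of the planar zero modes. We deduce a satellite formula for the spectral flow from flux $0$ to any flux. Over a full period it extends the cabling theorem of Sok and Solovej to all braids and yields their conjecture. Over part of a period it detects knotting: for $\alpha>1-1/N$ it is governed by the Burau representation and, if the core has odd writhe, by the Levine--Tristram signature. For $1/N<\alpha<1-1/N$ it is not determined by the isotopy class of the braid.
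\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A magnetic knot is a magnetic field on $\S^3$ with a single field line, a smooth oriented knot $\gamma$, which carries a flux $2\pi\alpha$. The corresponding Dirac operators were constructed and studied by Portmann, Sok and Solovej \cite{PSS1,PSS2,PSS3}. They are periodic in the flux, so that raising $\alpha$ from $0$ to $1$ produces a loop. Unless the writhe $\Wr(\gamma)$ is an odd integer, this loop has a spectral flow, and by \cite[Theorems~1 and~21]{PSS2}
\begin{equation}\label{eq:PSS}
\Sf(\gamma)=\Sf(\overline\gamma)+\big\lfloor\tfrac12(1-\Wr(\gamma))\big\rfloor ,
\end{equation}
where $\Sf(\overline\gamma)$ depends only on the isotopy class $\overline\gamma$ and vanishes for the unknot. Sok and Solovej \cite{SS} proved that $\Sf(\overline{\gamma_1})=N\Sf(\overline{\gamma_0})$ when $\gamma_1$ is an $(N,M)$-cable of $\gamma_0$, and conjectured that $\Sf(\overline\gamma)$ is always $0$.

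Their theorem concerns torus patterns, and it only counts the crossings over a whole period. We remove both restrictions. The pattern may be any closed braid, and we compute the flow up to an arbitrary flux (Theorem~\ref{thm:flow}) from the limit of the entire spectrum (Theorem~\ref{thm:spec}). The conjecture comes out at the endpoint $\alpha=1$. At other fluxes the formula contains terms which disappear over a full period, among them the signature of the pattern (Theorem~\ref{thm:burau}).

\medskip
\paragraph{\textbf{Overview}}
The spectral flow goes back to Atiyah, Patodi and Singer \cite{APS}. We use its description by counting eigenvalues, due to Phillips \cite{Ph} and extended by Wahl \cite{Wa}. The idea of collapsing a satellite onto its core and comparing with a model operator is that of \cite{SS}, where the limits of the collapsing eigenvalues are found for rotationally symmetric cables over a core of writhe $M/N$.

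The cross-section of a thin braid is a plane with $N$ solenoids, whose zero modes are those of Aharonov and Casher \cite{AC}. Kenneth and Avron \cite{KA} studied their holonomy when the solenoids move. They showed that it is the Burau representation when there are $N-1$ modes, and that in general it is not topological. The same bundles appear in Hodge theory \cite{DM,Mc}. That a bundle of fibrewise kernels governs the bounded eigenvalues is familiar from adiabatic limits \cite{Dai}. Here, however, the transversal operator has no spectral gap, and the dimension of its kernel jumps as the flux varies.

Our formula has the shape of Litherland's satellite formula for signatures \cite{Li}. The link between signatures and the Burau representation is due to Gambaudo and Ghys \cite{GG}; we prove directly the case of it that we need.

\begin{notnn}
We view $\R^3$ as a stereographic chart of $\S^3$, with conformal factor $\Omega(\bx)=2/(1+|\bx|^2)$. We write $\T_\ell=\R/\ell\Z$ and $\D_\delta=\{w\in\C:|w|<\delta\}$. Inner products are antilinear in the first variable, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

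A \emph{spectrum} is a locally finite subset of $\R$ with multiplicities, and $\uplus$ is the union with multiplicities. We say that $\Sigma_n\to\Sigma$ if $\#(\Sigma_n\cap I)\to\#(\Sigma\cap I)$ for every bounded interval $I$ with no endpoint in $\Sigma$. This is the vague topology of the counting measures, which is metrizable.
\end{notnn}

\subsection{Definition of the Dirac operators}\label{sec:def}
Let $\omega$ be a closed real one-form on $\S^3\setminus\gamma$ with period $2\pi$ on a positive meridian. It is unique up to a gauge transformation. For $\alpha\in\R$ put $\nabla=\d+i\alpha\omega$. After multiplying spinors by $\Omega$, the Dirac operator of $\S^3$ becomes
\[
\Omega^{-1}\sigma\cdot(-i\nabla)\quad\text{in}\quad\cH=L^2(\R^3,\Omega\,\d\bx)^2 .
\]
The minimal operator is its closure on $C_0^\infty(\R^3\setminus\gamma)^2$, and the maximal operator is the adjoint of the minimal one. Extend the unit tangent $\bt$ of $\gamma$ smoothly to a neighborhood, and let $P_+$ be $\frac12(1+\sigma\cdot\bt)$ times a cut-off equal to $1$ near $\gamma$. Then $\cD_{\gamma,\alpha}$ is the restriction of the maximal operator to those $\psi$ for which $P_+\psi$ is in the minimal domain.

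We use the following facts from \cite{PSS1}. The operator $\cD_{\gamma,\alpha}$ is self-adjoint with compact resolvent, and up to gauge it depends only on $\alpha$ modulo $1$. For $\alpha\in\Z$ the minimal operator is self-adjoint and equivalent to the free Dirac operator, which is invertible. A compactly supported $\psi$ is in the minimal domain if and only if $\psi$ and $\nabla\psi$ are square integrable off $\gamma$. In that case $\norm{\sigma\cdot\nabla\psi}_{L^2(\R^3)}=\norm{\nabla\psi}_{L^2(\R^3)}$.

For $0\le\alpha<1$ let $\Sigma(\gamma,\alpha)$ be the spectrum of $\cD_{\gamma,\alpha}$. Writing $|\gamma|$ for the length in $\S^3$, set
\begin{equation}\label{eq:end}
\Sigma(\gamma,1):=\Sigma(\gamma,0)\uplus\frac{2\pi}{|\gamma|}\Big(\frac{1-\Wr(\gamma)}2+\Z\Big).
\end{equation}
The progression accounts for the eigenfunctions which collapse onto $\gamma$ as $\alpha\to1^-$ \cite{PSS2}. With this convention $\Sigma(\gamma,\cdot)$ is continuous on $[0,1]$, as we shall also see below.

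The flow of a continuous path of spectra $\Sigma(y)$ is
\begin{equation}\label{eq:sf}
\sum_i\Big(\#\big(\Sigma(y_i)\cap[0,\lambda_i]\big)-\#\big(\Sigma(y_{i-1})\cap[0,\lambda_i]\big)\Big),
\end{equation}
where the subdivision $(y_i)$ and the levels $\lambda_i>0$ are such that $\lambda_i\notin\Sigma(y)$ on $[y_{i-1},y_i]$. It does not depend on these choices. We write $\Sf(\gamma;\alpha)$ for the flow of $\Sigma(\gamma,\cdot)$ over $[0,\alpha]$. If $\Wr(\gamma)$ is not an odd integer, then $0\notin\Sigma(\gamma,1)$ and $\Sf(\gamma;1)=\Sf(\gamma)$.

\subsection{Braided satellites}
\subsubsection{Definition}
Let $\gamma_0:\T_\ell\to\R^3$ be a knot parametrized by Euclidean arclength, and put
\[
L=|\gamma_0|,\qquad W=\Wr(\gamma_0),\qquad\theta_0=\tfrac12(1-W).
\]
Choose a positive orthonormal frame $(\bn_1,\bn_2,\bt)$ along $\gamma_0$ such that the push-off along $\bn_1$ has linking number $0$ with $\gamma_0$. Let
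\[
F(s,w)=\gamma_0(s)+w_1\bn_1(s)+w_2\bn_2(s),\qquad w=w_1+iw_2 .
\]
By the C\u{a}lug\u{a}reanu--White--Fuller theorem \cite{Fu}, $\tau=\cip{\dot\bn_1}{\bn_2}$ satisfies
\begin{equation}\label{eq:tau}
\int_0^\ell\tau\,\d s=-2\pi W .
\end{equation}

Let $N\ge1$, and let $z_1:\T_{N\ell}\to\C$ be a smooth function such that the points $z_j(s)=z_1(s+(j-1)\ell)$, $1\le j\le N$, are distinct for every $s$. For small $\eta>0$ the \emph{braided satellite} is the knot
\[
\gamma_\eta(s)=F(s,\eta z_1(s)),\qquad s\in\T_{N\ell}.
\]
The sets $Z(s)=\{z_1(s),\dots,z_N(s)\}$ form a loop of unordered configurations, and so define a braid $b\in B_N$. Counterclockwise half twists count as positive. We write $\se$ for the exponent sum of $b$ and $\widehat b$ for its closure in $\S^3$. The cables of \cite{SS} are the case $|z_1|=1$.

\subsubsection{The Berry holonomy}
For $0<\alpha\le1$ write
\[
N\alpha=m+\beta,\qquad m\in\{0,\dots,N-1\},\quad0<\beta\le1 ,
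\]
and for $\alpha=0$ put $m=\beta=0$. If $\alpha<1$, the Gram matrix of the $m$ Aharonov--Casher modes is
\[
G_{kl}(Z)=\int_\C z^{k-1}\,\overline z^{\,l-1}\prod_{j=1}^N|z-z_j|^{-2\alpha}\,\d^2z,\qquad1\le k,l\le m .
\]
Let $H_\alpha$ be the holonomy along $Z$ of the Berry connection $\d+G^{-1}\overline\partial G$, where $\partial$ and $\overline\partial$ act on the $z_j$. It is unitary for $G(Z(0))$, and $\det H_\alpha=e^{2\pi i\cB_\alpha}$ with
\[
\cB_\alpha=\frac1{2\pi}\oint_Z\operatorname{Im}\partial\log\det G .
\]
For $\alpha=1$ let $H_1=\diag(e^{2\pi ik/N})_{1\le k<N}$ and $\cB_1=-\se/2$. The same relation holds, because $\se\equiv N-1$ modulo $2$. In all cases choose real numbers $\theta_1,\dots,\theta_m$ such that
\begin{equation}\label{eq:theta}
e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_m}\text{ are the eigenvalues of }H_\alpha,\qquad\theta_1+\dots+\theta_m=\cB_\alpha .
\end{equation}
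None of the formulas below depends on this choice.

\subsection{Main theorems}

\begin{theorem}\label{thm:spec}
If $\eta_n\to0^+$ and $\alpha_n\to\alpha$ in $[0,1]$, then $\Sigma(\gamma_{\eta_n},\alpha_n)$ converges to
\[
\Slim(\alpha):=\Sigma(\gamma_0,\beta)\uplus\biguplus_{k=1}^m\frac{2\pi}L(\theta_0+\theta_k+\Z).
\]
\end{theorem}

\begin{theorem}\label{thm:flow}
Let $A\subset[0,1]$ be a compact set on which $0\notin\Slim(\alpha)$. For all sufficiently small $\eta$ and all $\alpha\in A$,
\begin{equation}\label{eq:main}
\Sf(\gamma_\eta;\alpha)=\Sf(\gamma_0;\beta)+\sum_{k=1}^m\lfloor\theta_0+\theta_k\rfloor .
\end{equation}
If $\alpha$ is fixed and $0$ has multiplicity $\mu$ in $\Slim(\alpha)$, then for small $\eta$ the left side minus the right side lies in $[-\mu,0]$.
\end{theorem}

At $\alpha=1$ the proof gives $\Sf(\overline{\gamma_\eta})=N\Sf(\overline{\gamma_0})$ for every braided satellite. Since every knot is a closed braid, this settles the conjecture of \cite{SS}.

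\begin{corollary}\label{cor:conj}
Every knot satisfies $\Sf(\gamma;1)=\lfloor\frac12(1-\Wr(\gamma))\rfloor$. In particular $\Sf(\overline\gamma)=0$.
\end{corollary}

For symmetric cables the formula is explicit at every flux.

\begin{corollary}\label{cor:cable}
Let $z_1=e^{i\vartheta}$ with $\vartheta(s+\ell)=\vartheta(s)+2\pi M/N$, where $M$ and $N$ are coprime. Then one may take $\theta_k=M(k/N-\alpha)$, and \eqref{eq:main} reads
\[
\Sf(\gamma_\eta;\alpha)=\Sf(\gamma_0;\beta)+\sum_{1\le k<N\alpha}\Big\lfloor\frac{1-W}2+\frac{Mk}N-M\alpha\Big\rfloor .
\]
\end{corollary}

For $W=M/N$ the corresponding progressions agree with the critical levels of \cite[Section~2.2]{SS}.

The sum in \eqref{eq:main} is empty for $\alpha\le1/N$. The last theorem describes it in the remaining range. Let $\Bur_t$ be the reduced Burau representation, in which a positive half twist has determinant $-t$. Let $\Delta_K$ be the symmetric Alexander polynomial with $\Delta_K(1)=1$. Let $\sign_K(t)$ be the Levine--Tristram signature, with value $-2$ at $t=-1$ for the right-handed trefoil.

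\begin{theorem}\label{thm:burau}
Let $N\ge2$ and $t=e^{-2\pi i\alpha}$.
\begin{enumerate}
\item For $\alpha\ge1-1/N$ the data \eqref{eq:theta} depend on $Z$ only through $b$. For $\alpha>1-1/N$, the $e^{2\pi i\theta_k}$ are the eigenvalues of $\Bur_t(b)$, and $\cB_\alpha=(\frac12-\alpha)\se$.
\item Let $1-1/N<\alpha<1$, let $W$ be an odd integer, and assume $\ker\cD_{\gamma_0,\beta}=0$. Then $0\in\Slim(\alpha)$ if and only if $\Delta_{\widehat b}(t)=0$. If $\Delta_{\widehat b}(t)\ne0$, then for small $\eta$
\[
\Sf(\gamma_\eta;\alpha)=\Sf(\gamma_0;\beta)-\tfrac12\sign_{\widehat b}(t)-\tfrac12\big(\se+(N-1)W\big).
\]
\item Let $1/N<\alpha<1-1/N$, and fix $\gamma_0$ and $b$. As $Z$ runs through the loops representing $b$, the right side of \eqref{eq:main} is unbounded from above and from below.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem~\ref{thm:spec} needs the pattern to be braided. If a pattern of winding number $N$ runs backwards somewhere, then $|\gamma_\eta|$ tends to a limit larger than $NL$. By \eqref{eq:end}, $\Sigma(\gamma_\eta,1)$ then has too many points to converge to the free spectrum plus $N$ progressions of step $2\pi/L$. We do not compute the flow at $\alpha<1$ for such patterns, and we give no rate of convergence in $\eta$.
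\end{rem}

\subsection{Organization of the paper}
Section~\ref{sec:main} derives Theorems~\ref{thm:spec} and~\ref{thm:flow} and Corollary~\ref{cor:conj} from two auxiliary lemmas. Section~\ref{sec:AC} studies the planar zero modes; it contains the proofs of Corollary~\ref{cor:cable}, of the first auxiliary lemma and of Theorem~\ref{thm:burau}. Section~\ref{sec:model} compares the Dirac operator with a model operator. The second auxiliary lemma is proved in Section~\ref{sec:aux}.

\section{Proof of the satellite formula}\label{sec:main}

\subsection{Strategy and auxiliary lemmas}
We shall show that a sequence of spinors of bounded energy splits into a convergent part and a part which collapses onto $\gamma_0$. In each cross-section the second part is a combination of $\lfloor N\alpha\rfloor$ explicit modes, and its coefficients solve an ordinary differential equation along $\gamma_0$. The argument also applies when $N\alpha$ is an integer, where the last mode fails to be square integrable on the plane. For this reason no auxiliary magnetic field is needed.

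\begin{lemma}\label{lem:cont}
The number $\cB_\alpha$ and the eigenvalues of $H_\alpha$ are continuous on each interval $(\frac mN,\frac{m+1}N]$. Let $1\le m<N$. As $\alpha\downarrow\frac mN$, we have $\cB_\alpha\to\cB_{m/N}$, and the eigenvalues of $H_\alpha$ tend to those of $H_{m/N}$ together with $1$.
\end{lemma}

\begin{lemma}\label{lem:conv}
Theorem~\ref{thm:spec} holds when all $\alpha_n<1$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:spec}}
Lemma~\ref{lem:conv} with $N=1$ and $z_1=0$ shows that $\Sigma(\gamma,\cdot)$ is continuous on $[0,1]$ for every knot $\gamma$. Hence a term with $\alpha_n=1$ can be replaced by one with $\alpha_n<1$, moving both $\alpha_n$ and the spectrum by less than $1/n$. Lemma~\ref{lem:conv} then applies. \qed

\subsection{Proof of Theorem~\ref{thm:flow} and Corollary~\ref{cor:conj}}
Put $\nu(\alpha)=\sum_{k=1}^m\lfloor\theta_0+\theta_k\rfloor$ and $\delta_0=\Sf(\gamma_0;1)-\lfloor\theta_0\rfloor$.

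\subsubsection{The flow of the limit}
By Lemma~\ref{lem:cont} and \eqref{eq:end}, $\Slim$ is continuous on $[0,1]$. Let $m\ge1$. On $[\frac mN,\alpha]$ we can choose $\theta_1,\dots,\theta_m$ continuously, using limits from the right at $\frac mN$. The flow of the $k$-th progression is the increment of $\lfloor\theta_0+\theta_k\rfloor$. By Lemma~\ref{lem:cont} the initial value of $\sum_k\lfloor\theta_0+\theta_k\rfloor$ is $\nu(\frac mN)+\lfloor\theta_0\rfloor$. So the flow of $\Slim$ over $[\frac mN,\alpha]$ is
\[
\Sf(\gamma_0;\beta)+\nu(\alpha)-\nu(\tfrac mN)-\lfloor\theta_0\rfloor .
\]
Summing over the intervals, the flow over $[0,\alpha]$ is
\begin{equation}\label{eq:inter}
\Sf(\gamma_0;\beta)+\nu(\alpha)+m\delta_0 .
\end{equation}

\subsubsection{Comparison with the limit}\label{sec:compare}
Choose a subdivision of $[0,1]$ and levels as in \eqref{eq:sf} for $\Slim$. By Theorem~\ref{thm:spec} and compactness, they also serve for $\Sigma(\gamma_\eta,\cdot)$ when $\eta$ is small. Let $\alpha\in[y_{i-1},y_i]$ and stop both paths at $\alpha$. An interior division point contributes to \eqref{eq:sf} plus or minus the number of points between two consecutive levels, and this number is the same for both paths when $\eta$ is small. The two spectra agree at flux $0$. Therefore $\Sf(\gamma_\eta;\alpha)$ minus \eqref{eq:inter} equals
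\[
\#\big(\Sigma(\gamma_\eta,\alpha)\cap[0,\lambda_i]\big)-\#\big(\Slim(\alpha)\cap[0,\lambda_i]\big).
\]
By Theorem~\ref{thm:spec}, for small $\eta$ this vanishes on all of $A$, and at a fixed $\alpha$ it lies in $[-\mu,0]$. It remains to show that $\delta_0=0$, which is Corollary~\ref{cor:conj}.

\subsubsection{The full period}
Frame $\gamma_\eta$ by the projection of $\bn_1$ to its normal planes. The linking number of this framing is $\se$, and its twist tends to $-NW$ by \eqref{eq:tau}. Hence $\Wr(\gamma_\eta)\to NW+\se$.

Assume first that $W$ is irrational, so that $0\notin\Slim(1)$. Every isotopy class contains such a curve \cite[Appendix~A]{PSS2}. From $\sum_{k=0}^{N-1}\lfloor\theta_0+\frac kN\rfloor=\lfloor N\theta_0\rfloor$ we get
\[
\lfloor\theta_0\rfloor+\nu(1)=\lfloor N\theta_0\rfloor-\tfrac12(\se+N-1)=\big\lfloor\tfrac12(1-NW-\se)\big\rfloor .
\]
For small $\eta$, \eqref{eq:inter} thus gives $\Sf(\gamma_\eta)=N\delta_0+\lfloor\frac12(1-\Wr(\gamma_\eta))\rfloor$. By \eqref{eq:PSS} this means $\Sf(\overline{\gamma_\eta})=N\Sf(\overline{\gamma_0})$. By Alexander's theorem \cite{Al} every knot is isotopic to a braided satellite of an unknot. So $\Sf(\overline\gamma)$ always vanishes, and $\delta_0=0$ whenever $W$ is not an odd integer.

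Let now $W$ be odd. The derivative of the writhe along a normal field $\xi$ is $\pm\frac1{2\pi}\int\cip{\xi}{\bt\times\ddot\bt}\d s$, by Fuller's formula for the writhe in terms of the area enclosed by $\bt$ \cite{Fu}. The field $\bt\times\ddot\bt$ is not identically zero: otherwise $\bt\times\dot\bt$ would be constant, $\gamma_0$ would be a circle, and $W$ would be $0$. Take $N=1$ and let $z_1$ represent $\pm\bt\times\ddot\bt$. For small $\eta$ the two signs give curves with $\Sf(\gamma_\eta;1)=\theta_0$ and $\Sf(\gamma_\eta;1)=\theta_0-1$. By Section~\ref{sec:compare} with $\mu=1$, both values lie in $\Sf(\gamma_0;1)+\{-1,0\}$. Hence $\Sf(\gamma_0;1)=\theta_0$. \qed

\section{The Aharonov--Casher modes along a braid}\label{sec:AC}

\subsection{The connection}
Let $\chi\in C_0^\infty(\C)$ be real and equal to $1$ near $0$, with support so small that the functions $\chi(z-z_j(s))$ have disjoint supports. On $\T_\ell\times\C$ define
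\[
Y=\sum_j\chi(z-z_j)(\dot z_j+i\tau z_j),\qquad V=Y-i\tau z,\qquad X=\partial_s+V\partial_z+\overline V\partial_{\overline z}.
\]
Fix $R\ge1$ such that $|z_j|\le R/2$ and the cut-offs are supported in $|z|<R$. Near $z_j$ we have $V=\dot z_j-i\tau(z-z_j)$. Thus $X$ is tangent to the strands, to the thin tubes $|z-z_j|=\mathrm{const}$ around them, and to the tori $|z|=\mathrm{const}\ge R$. The functions $q_j=(V-\dot z_j)/(z-z_j)$ are smooth and bounded. They equal $-i\tau$ near $z_j$ and $-i\tau+O(|z|^{-1})$ at infinity.

Put $\Pi=\prod_j(z-z_j)$, $Q=|\Pi|^{-\alpha}$ and $\nabla=\d+i\alpha\,\d\arg\Pi$. Then $\nabla_z=Q\,\partial_z\,Q^{-1}$. Define
\[
\cL=\nabla_X+\overline{\partial_zV}.
\]
Since $X\log(z-z_j)=q_j$, for $p(s,z)$ polynomial in $z$ we have
\begin{equation}\label{eq:L}
\cL(Q\overline p)=Q\,\overline{\sL p},\qquad\sL p=\partial_sp+V\partial_zp+\Big(\partial_zV-\alpha\sum_jq_j\Big)p .
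\end{equation}
Off the strands, $\overline{\cL f}\,g+\overline f\,\cL g=\operatorname{div}(\overline fgX)$. Suppose that $f,g,\cL f,\cL g$ are square integrable over $\T_\ell\times\D_{R'}$, where $R\le R'\le\infty$. The tangency of $X$ leaves no boundary terms, so the inner product of $L^2(\D_{R'})$ satisfies
\begin{equation}\label{eq:leibniz}
\frac{\d}{\d s}\cip fg=\cip{\cL f}g+\cip f{\cL g}.
\end{equation}
The compression of $\cL$ to a bundle of modes $Q\overline p$ is therefore a unitary connection.

For $R'=\infty$ and $\deg p<m$, this is the Berry connection. Indeed, let $\Gamma_{kl}=\cip{Q\overline z^{k-1}}{\cL(Q\overline z^{l-1})}$. In the integral defining $G$ at the points $z_j+y\dot z_j$, substitute $z+yV$ for $z$. This replaces $|z-z_j-y\dot z_j|$ by $|z-z_j||1+yq_j|$, so we may differentiate under the integral. The derivative of $G$ in the direction $\dot Z$ comes out as $\Gamma+\Gamma^*$. Using $iV$ instead, the derivative in the direction $i\dot Z$ is $-i\Gamma+i\Gamma^*$. Hence $\Gamma=\overline\partial G(\dot Z)$. The substitution $z+\sum_j\chi(z-z_j)y_j$ shows in the same way that $G$ is smooth.

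\subsection{Proof of Corollary~\ref{cor:cable}}
For $\alpha=1$, \eqref{eq:theta} follows from $\se=M(N-1)$. For $\alpha<1$ and $\lambda\in\C\setminus\{0\}$ we have $G_{kl}(\lambda Z)=\lambda^k\overline\lambda{}^{\,l}|\lambda|^{-2N\alpha}G_{kl}(Z)$. The configuration rotates rigidly with speed $\dot\vartheta$, so
\[
G^{-1}\overline\partial G(\dot Z)=-i\dot\vartheta\,\diag(k-N\alpha)_{1\le k\le m}.
\]
Integration gives \eqref{eq:theta} with $\theta_k=\frac MN(k-N\alpha)$. \qed

\subsection{The Burau representation}
Put $a=1-\alpha$ and $p_j=\Pi/(z-z_j)$. From \eqref{eq:L} we obtain
\begin{align}
\sL p_j&=\Big(\partial_zV-q_j+a\sum_iq_i\Big)p_j\label{eq:Lp1}\\
&=Q^{-2}\partial_z(q_j\Pi Q^2)+a\sum_{i\ne j}\frac{\dot z_j-\dot z_i}{z_j-z_i}(p_j-p_i).\label{eq:Lp2}
\end{align}
The second form uses $\Pi\partial_zq_j=(\partial_zV-q_j)p_j$ and $q_ip_j-q_jp_i=\frac{\dot z_j-\dot z_i}{z_j-z_i}(p_j-p_i)$. The next lemma is essentially the result of \cite{KA}. We derive it in order to fix the normalizations.

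\begin{lemma}\label{lem:KZ}
Let $N\ge2$ and $1-1/N<\alpha\le1$. Then $H_\alpha$ and $\Bur_t(b)$ have the same characteristic polynomial, and $\cB_\alpha=(\frac12-\alpha)\se$. For $\alpha<1$ the Berry connection is flat.
\end{lemma}

\begin{proof}
For $\alpha=1$ this is the definition. Let $\alpha<1$. The polynomials of degree $<m=N-1$ are the sums $\sum c_jp_j$ with $\sum c_j=0$, and then $q=\sum c_jq_j=O(|z|^{-1})$. If $\deg p<m$, the function $q\Pi Q^2\overline p$ is $O(|z-z_j|^{1-2\alpha})$ at $z_j$ and $O(|z|^{2Na-3})$ at infinity. As $Na<1$, the integral of its $\partial_z$-derivative is zero. So the first term of \eqref{eq:Lp2} disappears under compression, and the equation of parallel transport is
\[
\dot c+a\sum_{i<j}\frac{\dot z_i-\dot z_j}{z_i-z_j}(1-P_{ij})c=0,
\]
where $P_{ij}$ exchanges two coordinates. This is the Knizhnik--Zamolodchikov system for the standard representation of the symmetric group, which is flat \cite{Ko}. The holonomy $H_\alpha$ is the complex conjugate of its monodromy.

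As $0<2a<1$, a half twist acts in $H_\alpha$ by a conjugate of $P_{ij}e^{i\pi a(1-P_{ij})}$, with eigenvalues $-t,1,\dots,1$. We thus have a representation of the Hecke algebra which deforms the standard representation of the symmetric group. For small $a$ this identifies it with $\Bur_t$ \cite{Jo,Ko}. The characteristic polynomials then agree for all $a$ by analyticity.

By flatness, $\cB_\alpha$ is a homomorphism $B_N\to\R$, hence a multiple of $\se$. The cable with $M=1$ has $\se=N-1$ and $\cB_\alpha=(N-1)(\frac12-\alpha)$.
\end{proof}

\subsection{Truncated modes and proof of Lemma~\ref{lem:cont}}\label{sec:trunc}
Let $\alpha_n\in[0,1)$ tend to $\alpha$, and put $d=\lfloor N\alpha\rfloor$. Thus $d=m+1$ if $N\alpha$ is a positive integer, and $d=m$ otherwise. Let $R_n\to\infty$; the value $R_n=\infty$ is allowed when $N\alpha_n>d$. With $Q$ and $\cL$ taken at flux $\alpha_n$, define
\[
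\cM_n(s)=\{Q\overline p:\ \deg p<d\}\subset L^2(\D_{R_n}).
\]
Let $P_n$ be the orthogonal projection onto this space. A section $\varphi$ of $\cM_n$ is \emph{parallel} if $P_n\cL\varphi=0$.

\begin{lemma}\label{lem:modes}
\begin{enumerate}
\item If $\varphi_n$ are parallel sections of unit norm, then $\norm{\cL\varphi_n(s)}$ is bounded uniformly in $n$ and $s$. If moreover the $R_n$ are finite, then for every $\delta>0$, uniformly in $s$,
\[
\int_{\delta R_n<|z|<R_n}\big(|\varphi_n|^2+|\cL\varphi_n|^2\big)\to0 .
\]
\item The eigenvalues of the holonomy of $\cM_n$ tend to those of $H_\alpha$, together with $1$ if $d=m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $d\ge1$. Put
\[
K_n=\frac1{1-\alpha_n},\qquad\Lambda_n=\int_R^{R_n}\rho^{2(d-N\alpha_n)-1}\d\rho ,
\]
and let $\kappa_k^2=K_n$ for $k<d$ and $\kappa_d^2=K_n+\Lambda_n$. For $p=\sum_{k=1}^dc_kz^{k-1}$ we claim that, uniformly in $s$ and large $n$,
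\begin{equation}\label{eq:norm}
\norm{Q\overline p}^2\asymp\sum_k\kappa_k^2|c_k|^2 .
\end{equation}
As $d\le N$, one of the values $|p(z_j)|$ is comparable to $|c|$. Then so is $|p|$ on a disc of fixed radius around that point, and the region $|z|<R$ contributes $\asymp K_n|c|^2$. For $|z|>R$ we have $Q\asymp|z|^{-N\alpha_n}$. The monomials are orthogonal for this radial weight, and those with $k<d$ have bounded norms. This proves \eqref{eq:norm}.

Let $f_k=\kappa_k^{-1}Q\overline z^{k-1}$, and let $G_n$ and $\Gamma_n$ be the matrices $\cip{f_k}{f_l}$ and $\cip{f_k}{\cL f_l}$. By \eqref{eq:L},
\[
|f_k|+|\cL f_k|\le C\kappa_k^{-1}Q(1+|z|)^{k-1}.
\]
The right side is bounded in $L^2(\D_{R_n})$. Its mass in $|z|>\delta R_n$ tends to $0$. This is clear for $k<d$. For $k=d$ the mass is at most a constant times
\[
\int_\delta^1\rho^{2(d-N\alpha_n)-1}\d\rho\Big/\int_{R/R_n}^1\rho^{2(d-N\alpha_n)-1}\d\rho ,
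\]
and the denominator diverges because $d\le N\alpha$. By \eqref{eq:norm}, $G_n^{-1}$ is bounded. So a parallel unit section $\sum y_kf_k$ has bounded $y$ and bounded $\dot y=-G_n^{-1}\Gamma_ny$. This proves (1).

\emph{Proof of (2) for $\alpha<1$.} For $k\le m$ the numbers $\kappa_k$ converge, and $f_k$ and $\cL f_k$, extended by $0$, converge in $L^2(\C)$. This settles the case $d=m$. If $d=N\alpha$, then $\Lambda_n\to\infty$ and $f_d\rightharpoonup0$. For $|z|>R$,
\[
\sL z^{d-1}=-i\tau(d-N\alpha_n)z^{d-1}+O(|z|^{d-2}),
\]
so $\norm{\cL f_d}\to0$. Consequently, up to conjugation by a constant diagonal matrix,
\begin{equation}\label{eq:block}
G_n^{-1}\Gamma_n\to(G^{-1}\Gamma)\oplus0
\end{equation}
boundedly for each $s$. The holonomies converge accordingly.

\emph{Proof of (2) for $\alpha=1$.} Here $d=N$ and $K_n\to\infty$. For constant $c\in\C^N$ consider the section $E_c=Q\,\overline{\sum c_jp_j}$. The function $(\partial_zV-q_j)p_j$ vanishes at every $z_i$ and is $O(|z|^{N-2})$ at infinity, so its product with $Q$ has bounded norm. By \eqref{eq:Lp1} and \eqref{eq:norm},
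\[
\norm{\cL E_c}\le C|c|+C(1-\alpha_n)\norm{E_c}=o(1)\norm{E_c}.
\]
By Gronwall's lemma, the holonomy differs by $o(1)$ in operator norm from the map $E_c(0)\mapsto E_c(\ell)$. This map permutes a basis cyclically. So the eigenvalues tend to the $N$-th roots of unity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
For $\alpha<1$, the matrices $G$ and $\Gamma$ are continuous on $(\frac mN,\frac{m+1}N]$ by dominated convergence. Continuity at $\alpha=1$ follows from Lemma~\ref{lem:KZ}. For $\alpha_n\downarrow\frac mN$ take $R_n=\infty$, and use \eqref{eq:block} and its trace.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:burau}}
Part (1) is Lemma~\ref{lem:KZ}, together with Lemma~\ref{lem:cont} for $\alpha=1-1/N$.

\subsubsection{The signature}
We use Burau's formula for a braid whose closure is a knot \cite{Jo},
\begin{equation}\label{eq:alex}
\Delta_{\widehat b}(t)=t^{-(\se-N+1)/2}\,\frac{\det(1-\Bur_t(b))}{1+t+\dots+t^{N-1}} .
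\end{equation}
We also use three properties of the signature which hold away from the roots of the Alexander polynomials \cite[Section~2]{Co}. It is locally constant in $t$. It is even, and $(-1)^{\sign_K(t)/2}$ is the sign of $\Delta_K(t)$. Changing a negative crossing to a positive one lowers it by $0$ or $2$.

Since $\theta_0\in\Z$, the progressions contain $0$ exactly when $1$ is an eigenvalue of $H_\alpha$. By \eqref{eq:alex} this means $\Delta_{\widehat b}(t)=0$. Otherwise let $x_k\in(0,1)$ be the fractional part of $\theta_k$, and put
\[
n(b)=a\se+\sum_{k=1}^{N-1}\big(\tfrac12-x_k\big).
\]
By part (1), the sum in \eqref{eq:main} equals $n(b)-\frac12(\se+(N-1)W)$. In particular $n(b)$ is an integer, and we must show that $n(b)=-\frac12\sign_{\widehat b}(t)$. Both sides are locally constant in $\alpha$. We may therefore assume that $t=e^{2\pi ia}$ is transcendental, so that no Alexander polynomial of a knot vanishes at $t$.

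Insert $1-e^{2\pi ix_k}=2\sin(\pi x_k)e^{i\pi(x_k-1/2)}$ in \eqref{eq:alex}. As $0<Na<1$, we find that $\Delta_{\widehat b}(t)$ has sign $(-1)^{n(b)}$. So the two sides have the same parity.

Now multiply $b$ by a conjugate of the square of a positive half twist. This changes a negative crossing into a positive one, so $-\frac12\sign$ increases by $0$ or $1$. The holonomy changes from $H(0)$ to $H(2a)$, where $H(y)=e^{2\pi iyP}H_\alpha$ and $P$ is an orthogonal projection of rank one. The eigenvalues of $H(y)$ move counterclockwise, through a total angle $4\pi a$. Hence $n$ increases by the number of passages through $1$. This number is $0$ or $1$, because $\det(1-H(y))$ is a non-zero affine function of $e^{2\pi iy}$ and $2a<1$. By parity the two increments are equal.

Conjugates of squares of half twists generate the pure braid group. So these moves, their inverses and conjugation connect $b$ to the cable with $M=1$. Its closure is the unknot, and $x_k=\frac kN+a$ gives $n=0$. This proves (2).

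\subsubsection{The intermediate range}
Here $1\le m\le N-2$. Suppose that the form $\operatorname{Im}\partial\log\det G$ is closed. Then $\cB_\alpha=c\,\se$ for all loops of configurations, and the cable with $M=1$ gives
\[
c=\frac{m(m+1-2N\alpha)}{2N(N-1)}<0 .
\]
Let $z_1$ run once around $z_2$ at a small distance $\rho$, the other points being fixed. Let $A(\rho)$ be the mean of $\log\det G$ on this circle. For this loop $\se=2$ and $\cB_\alpha=\frac12\rho A'(\rho)$, so $A(\rho)=4c\log\rho+\mathrm{const}$.

On the other hand, write $p=p(z_2)+(z-z_2)\tilde p$. The second term contributes a norm at most $C|\tilde p|$ as $\rho\to0$, where $|\tilde p|$ is the norm of the coefficients. Hence
\[
\norm{Q\overline p}^2\asymp I(\rho)|p(z_2)|^2+|\tilde p|^2,\qquad I(\rho)=\int_{\D_1}|z|^{-2\alpha}|z-\rho|^{-2\alpha}\d^2z .
\]
So $\det G\asymp I(\rho)$. Since $\log I(\rho)/\log\rho\to\min(0,2-4\alpha)$ and $c<0$, we get $c=\frac12-\alpha$. Equating the two values of $c$ gives
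\[
(N-1-m)(2N\alpha-N-m)=0 .
\]
This is impossible, since $N\alpha<N-1$ and $N\alpha\le m+1$.

The form is therefore not closed, and some contractible loop has a non-zero integral. Insert $j\in\Z$ copies of it into $Z$, along a connecting path. This leaves $b$ unchanged and adds $j$ times a non-zero number to $\cB_\alpha$. The sum in \eqref{eq:main} differs from $m\theta_0+\cB_\alpha$ by less than $m$, and (3) follows. \qed

\section{Dirac operators with a thin magnetic braid}\label{sec:model}

\subsection{Model operator}
We work in the tube $F(\T_\ell\times\D_{2\eps})$, with $\eps$ small and $R\eta<\eps/4$. The objects of Section~\ref{sec:AC} are carried over by $w=\eta z$. Let $r=\min_j|w-\eta z_j(s)|$, and let $\nabla_\perp$ be the covariant gradient in $(w_1,w_2)$. In this section the constants do not depend on $\eta$ or $\alpha$.

\begin{lemma}\label{lem:model}
There are coordinates $(s,w)$ on the tube, and a unitary map $U_\eta$ from $L^2(\d\bx)^2$ on the tube onto the $\ell$-antiperiodic functions in $L^2(\d s\,\d^2w)^2$, with the following properties. The map $U_\eta$ is the change of coordinates followed by multiplication by a smooth matrix. For $|w|\ge R\eta$ the coordinates are those of $F$, and $U_\eta$ equals a map $U_0$ which does not depend on $\eta$. The knot $\gamma_\eta$ is $\{r=0\}$, and along it $U_\eta P_+U_\eta^{-1}=\frac12(1+\sigma_3)$. Finally $U_\eta\,\sigma\cdot(-i\nabla)\,U_\eta^{-1}=\Dmod+\cE$, where
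\[
\Dmod=\begin{pmatrix}-i(\nabla_X+\partial_zV)&-2i\nabla_w\\-2i\nabla_{\overline w}&i(\nabla_X+\overline{\partial_zV})\end{pmatrix}+\frac\tau2
\]
and, with $C$ independent of $\eps$,
\begin{equation}\label{eq:err}
|\cE\phi|\le C(|w|+\eta)\big(|\nabla_X\phi|+|\phi|\big)+C\eta\,r\,|\nabla_\perp\phi| .
\end{equation}
\end{lemma}

\begin{proof}
The potential only replaces vector fields by covariant derivatives, so we may omit it.

\emph{Step 1: the frame of the core.} Let $g(s)\in SU(2)$ lift the frame $(\bn_1,\bn_2,\bt)$. We claim that $g(s+\ell)=-g(s)$. Indeed, the frame is homotopic to the Darboux frame of a Seifert surface. A trivialization of the tangent bundle of the surface gives a frame whose boundary loop is contractible in $SO(3)$. The Darboux frame differs from it by a number of turns equal to the Euler characteristic, which is odd.

Let $k_c=\cip{\dot\bt}{\bn_c}$ for $c=1,2$, and put
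\[
h=1-k_1w_1-k_2w_2,\qquad X_0=\partial_s-i\tau w\partial_w+i\tau\overline w\partial_{\overline w}.
\]
In the chart $F$ we have $\bn_c=\partial_{w_c}$, $\bt=h^{-1}X_0$ and $\d\bx=h\,\d s\,\d^2w$. Moreover $\sigma_3g^{-1}\dot g=-\frac12(i\tau+k_1\sigma_1+k_2\sigma_2)$. Put $U_0\psi=h^{1/2}g^{-1}\psi\circ F$. The curvature terms cancel against the transversal derivatives of $h^{-1/2}$, and the operator becomes
\[
-i\big(\sigma_1\partial_{w_1}+\sigma_2\partial_{w_2}+\sigma_3h^{-1}X_0\big)-\tfrac\tau2+O(|w|),
\]
where $O(|w|)$ is a matrix-valued function.

\emph{Step 2: aligning the spin with the strands.} The field $X$ has components $(\eta Y,h)\in\C\times\R$ in the frame $(\bn_1,\bn_2,\bt)$. Let
\[
S=\frac1{\sqrt{1+|\xi|^2}}\begin{pmatrix}1&-\overline\xi\\\xi&1\end{pmatrix},\qquad\xi=\frac{\eta Y}{h+\sqrt{h^2+\eta^2|Y|^2}} .
\]
Then $S\sigma_3S^{-1}$ is Clifford multiplication by $X/|X|$. The function $\xi=\frac\eta2Y+O(\eta^2)$ is smooth in $(\eta,s,z)$ and supported in $|z|<R$. Multiply the operator by $S^{-1}$ on the left and by $S$ on the right. Since $\partial_zY=\partial_zV+i\tau$, the term of order zero becomes
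\[
\diag\big({-i}\partial_zY,\ i\overline{\partial_zY}\big)-\tfrac\tau2=\diag\big({-i}\partial_zV,\ i\overline{\partial_zV}\big)+\tfrac\tau2,
\]
up to $O(|w|+\eta)$. The principal part becomes $-i\sum_{k=1}^3\sigma_kE_k$, where $(E_k)$ is the rotated frame. Here $E_3=X/|X|$ with $|X|=1+O(|w|+\eta)$. The rotation has a horizontal axis and an angle $O(\eta)$, so for $c=1,2$
\[
E_c=\sum_{c'=1}^2\mathsf M_{c'c}\,\partial_{w_{c'}}+O(\eta)X .
\]
The real matrix $\mathsf M=1+O(\eta^2)$ is smooth in $(\eta,s,z)$ and equals $1$ for $|z|\ge R$.

\emph{Step 3: a transversal change of coordinates.} Identify $\C$ with $\R^2$, and define $z'$ by
\[
z=z'+\sum_j\chi(z'-z_j)\big(\mathsf M(s,z_j)-1\big)(z'-z_j).
\]
This map is the identity up to $O(\eta^2)$ in $C^2$. It fixes the strands and the region $|z|\ge R$, and its transversal differential at $z_j$ is $\mathsf M(s,z_j)$. With $w'=\eta z'$, the field $\sum_{c'}\mathsf M_{c'c}\partial_{w_{c'}}$ therefore equals $\partial_{w'_c}$ on the strands. Elsewhere the two differ by a transversal field of size $O(\eta^2\cdot r/\eta)=O(\eta r)$. In the same way, $X$ differs by a transversal field of size $O(\eta r)$ from the field given by the same formula in $(s,z')$.

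The Jacobian is $1+O(\eta^2)$, with gradient $O(\eta)$ in $(s,w')$. Multiplying by its square root restores unitarity and adds a term $O(\eta)$ of order zero. Dropping the primes, we obtain the lemma.
\end{proof}

\subsection{Gauge choice}\label{sec:gauge}
Since the frame has linking number $0$, we can choose the form $\omega_0$ of $\gamma_0$ equal to $\d\arg w$ in the tube. For $\gamma_\eta$ we take $\omega_\eta=\d\arg\Pi$ on $|w|\le\eps$, in the coordinates of Lemma~\ref{lem:model}. For $|w|>R\eta$ this differs from $N\omega_0$ by the differential of $\sum_j\arg(1-\eta z_j/w)$. We extend $\omega_\eta$ to $\S^3\setminus\gamma_\eta$ by cutting this function off in $\eps<|w|<2\eps$. Then $\omega_\eta\to N\omega_0$ in $C^\infty_{\mathrm{loc}}(\S^3\setminus\gamma_0)$, and on $|w|<\eps$ the lower right entry of $\Dmod$ is $i\cL+\tau/2$.

\subsection{Graph norm estimate}

\begin{lemma}\label{lem:graph}
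Let $\eps$ be small enough and $0\le\alpha<1$. If $\psi\in\dom\cD_{\gamma_\eta,\alpha}$ is supported in $|w|<\eps$, then $\phi=U_\eta\psi=(u,v)$ satisfies
\[
\norm{\nabla u}+\norm{\nabla_Xv}+\norm{\nabla_wv}+\norm{r\nabla_\perp v}\le C\big(\norm{\cD_{\gamma_\eta,\alpha}\psi}+\norm\psi\big).
\]
\end{lemma}

\begin{proof}
We first check that the left side is finite. Off the knot, $\psi$ is in $H^1_{\mathrm{loc}}$. Apply $\norm{\nabla\,\cdot\,}=\norm{\sigma\cdot\nabla\,\cdot\,}$ to $(r-\delta)_+\psi$ and let $\delta\to0$. This gives $r\nabla\psi\in L^2$. So a smooth matrix which vanishes on the knot maps $\psi$ into the minimal domain, and the boundary condition says that $\nabla u\in L^2$. By \eqref{eq:err}, $|\nabla_Xv|+|\nabla_wv|$ is bounded pointwise by $C\eps|\nabla_Xv|$ plus an $L^2$ function. Hence $\nabla_Xv$ and $\nabla_wv$ are in $L^2$.

The connection is flat. So for functions $f$ compactly supported off the knot,
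\begin{equation}\label{eq:2d}
\norm{\nabla_\perp f}=2\norm{\nabla_wf}=2\norm{\nabla_{\overline w}f},
\end{equation}
and this holds in each cross-section. Applied to $(r-\delta)_+v$, it yields
\begin{equation}\label{eq:rv}
\norm{r\nabla_\perp v}\le2\norm{r\nabla_wv}+2\norm v .
\end{equation}
The coefficients of $[X,\partial_{\overline w}]$ are bounded uniformly in $\eta$, and so is $\operatorname{div}X$. If $u$ is smooth and compactly supported off the knot, integration by parts gives
\[
\big|\cip{\nabla_Xu}{\nabla_wv}-\cip{\nabla_{\overline w}u}{\nabla_Xv}\big|
=\big|\cip{([\nabla_X,\nabla_{\overline w}]+(\operatorname{div}X)\nabla_{\overline w})u}v\big|
\le C\norm{\nabla_\perp u}\norm v .
\]
This bound and \eqref{eq:2d} extend to our $u$ by density. Expanding the sum $\norm{\nabla_Xu+2\nabla_wv}^2+\norm{2\nabla_{\overline w}u-\nabla_Xv}^2$, we get
\[
\norm{\nabla_Xu}+\norm{\nabla_\perp u}+\norm{\nabla_Xv}+\norm{\nabla_wv}\le C\big(\norm{\Dmod\phi}+\norm\phi\big).
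\]
By \eqref{eq:err} and \eqref{eq:rv}, $\norm{\cE\phi}$ is at most $C\eps$ times the left side, plus $C\norm\phi$. It can be absorbed when $\eps$ is small.
\end{proof}

\section{Proof of Lemma~\ref{lem:conv}}\label{sec:aux}

Fix $\eps$ as in Lemma~\ref{lem:graph}. Write $\cD_n=\cD_{\gamma_{\eta_n},\alpha_n}$, $U_n=U_{\eta_n}$ and $d=\lfloor N\alpha\rfloor$. We use Section~\ref{sec:trunc} with $R_n=\eps/\eta_n$, and regard $\cM_n(s)$ as a subspace of $L^2(\D_\eps)$ through the unitary dilation $w=\eta_nz$.

Choose a parallel orthonormal frame $\varphi_{n,1},\dots,\varphi_{n,d}$ which diagonalizes the holonomy, so that $\varphi_{n,k}(s+\ell)=e^{2\pi i\theta_{n,k}}\varphi_{n,k}(s)$. By Lemma~\ref{lem:modes} we can arrange that $\theta_{n,k}\to\theta_k$, where $\theta_d:=0$ if $d=m+1$. By the same lemma, $\varphi_{n,k}$ and $\cL\varphi_{n,k}$ are bounded in $L^2(\D_\eps)$ and \emph{concentrate}: their norms outside any fixed $\D_\delta$ tend to $0$, uniformly in $s$.

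\subsection{Distance to the modes}

\begin{lemma}\label{lem:dist}
There is a constant $C$ with the following property. Let $0<\delta<\eps$, let $n$ be large depending on $\delta$, and fix $s$. If $v\in L^2(\D_\delta)$ and $\nabla_wv$ is square integrable off the points $\eta_nz_j(s)$, then some $f\in\cM_n(s)$ satisfies
\[
\norm{v-f}_{\D_{\delta/2}}\le C\big(\delta\norm{\nabla_wv}_{\D_\delta}+\norm v_{\D_\delta\setminus\D_{\delta/2}}\big).
\]
\end{lemma}

\begin{proof}
Write $w_j=\eta_nz_j(s)$ and $A_\delta=\D_\delta\setminus\D_{\delta/2}$. Assume $R\eta_n<\delta/4$, and normalize $Q=\prod_j|w-w_j|^{-\alpha_n}$. The Poincar\'e and diamagnetic inequalities and \eqref{eq:2d} give $\norm\zeta\le C\delta\norm{\nabla_{\overline w}\zeta}$ for $\zeta\in C_0^\infty(\D_\delta\setminus\{w_j\})$. By duality there is $v'$ with $\nabla_wv'=\nabla_wv$ off the $w_j$ and $\norm{v'}\le C\delta\norm{\nabla_wv}$.

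Then $v-v'=Q\overline g$ with $g$ holomorphic off the $w_j$. As $g\in L^2$, the singularities are removable. Divide $g$ by $\Pi_d=\prod_{j\le d}(w-w_j)$:
\[
g=p+\Pi_d\,\tilde g,\qquad\deg p<d,\qquad\tilde g(w)=\frac1{2\pi i}\oint\frac{g(y)\,\d y}{\Pi_d(y)(y-w)} .
\]
Averaging over the circles $3\delta/4<|y|<\delta$ gives
\[
\sup_{\D_{\delta/2}}|\tilde g|\le C\delta^{N\alpha_n-d-1}\norm{Q\overline g}_{A_\delta}.
\]
We also have $\norm{Q\Pi_d}_{\D_\delta}\le C\delta^{d+1-N\alpha_n}$. Indeed, the exponent has a positive limit, which takes care of the region $|w|>R\eta_n$. The region $|w|<R\eta_n$ contributes at most $C\eta_n^{d+1-N\alpha_n}$ by scaling, because either $\alpha<1$, or $d=N$ and $\Pi_d$ vanishes at every $w_j$. So $f=Q\overline p$ has the required property.
\end{proof}

\subsection{Sequences of bounded energy}
Let $\Omega_0=\Omega\circ\gamma_0$. In $L^2((0,\ell),\Omega_0\d s)$ consider the self-adjoint operators
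\[
\cT_k=\Omega_0^{-1}\big(i\partial_s+\tfrac\tau2\big),\qquad c(\ell)=-e^{-2\pi i\theta_k}c(0),\qquad1\le k\le d .
\]
By \eqref{eq:tau}, the spectrum of $\cT_k$ is $\frac{2\pi}L(\theta_0+\theta_k+\Z)$. In view of \eqref{eq:end}, the operator
\[
\cD_\infty=\cD_{\gamma_0,N\alpha}\oplus\cT_1\oplus\dots\oplus\cT_d
\]
has compact resolvent and spectrum $\Slim(\alpha)$. We map its Hilbert space into $\cH$ by
\[
I_n(\psi,c_1,\dots,c_d)=\psi+U_n^{-1}\Big(0,\sum_kc_k\varphi_{n,k}\Big).
\]
The $I_n$ are uniformly bounded. Since the $\varphi_{n,k}$ are orthonormal and concentrate, $I_n^*I_n\to1$ weakly.

\begin{lemma}\label{lem:compact}
Let $\psi_n\in\dom\cD_n$, with $\psi_n$ and $\cD_n\psi_n$ bounded. There is $\Psi\in\dom\cD_\infty$ such that, along a subsequence,
\[
\norm{\psi_n-I_n\Psi}\to0\qquad\text{and}\qquad I_n^*\cD_n\psi_n\rightharpoonup\cD_\infty\Psi .
\]
\end{lemma}

\begin{proof}
\emph{The part which does not collapse.} Pass to a subsequence with $\psi_n\rightharpoonup\psi$ and $\cD_n\psi_n\rightharpoonup\psi'$. By Section~\ref{sec:gauge} and elliptic regularity, $\psi_n\to\psi$ in $L^2_{\mathrm{loc}}(\S^3\setminus\gamma_0)$. Moreover $\psi$ lies in the maximal domain for $(\gamma_0,N\alpha)$, with image $\psi'$.

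Let $\chi_0\in C_0^\infty(\D_\eps)$ equal $1$ on $\D_{\eps/2}$. Put $\phi_n=(u_n,v_n)=U_n(\chi_0\psi_n)$ and $(u,v)=U_0(\chi_0\psi)$. Lemma~\ref{lem:graph} and lower semicontinuity give $\nabla u\in L^2$, which is the boundary condition on $\gamma_0$. So $\psi\in\dom\cD_{\gamma_0,N\alpha}$ and $\psi'=\cD_{\gamma_0,N\alpha}\psi$. By the diamagnetic and Sobolev inequalities, $u_n$ is bounded in $L^6$. Hence $u_n\to u$ in $L^2$.

We claim that
\begin{equation}\label{eq:rest}
(1-P_n)v_n\to v\quad\text{in }L^2 .
\end{equation}
Apply Lemma~\ref{lem:dist} in each cross-section. By concentration, the element $f$ it provides satisfies $\norm f_{\D_\eps\setminus\D_{\delta/2}}=o(1)\norm f_{\D_{\delta/2}}$. Integrating in $s$ and using Lemma~\ref{lem:graph}, we get
\[
\limsup_n\norm{(1-P_n)\mathbf 1_{\D_{\delta/2}}v_n}\le C\big(\delta+\norm{\mathbf 1_{\D_\delta}v}\big).
\]
Outside $\D_{\delta/2}$ we have $v_n\to v$ strongly. Letting $\delta\to0$ gives $(1-P_n)(v_n-v)\to0$. Finally $P_nv\to0$ by concentration, and \eqref{eq:rest} follows.

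\emph{The collapsing part.} Let $c_{n,k}(s)=\cip{\varphi_{n,k}(s)}{v_n(s)}$. Since $v_n$ is antiperiodic, $c_{n,k}(s+\ell)=-e^{-2\pi i\theta_{n,k}}c_{n,k}(s)$. Let $g_n$ be the lower component of $(\Dmod+\cE)\phi_n$. By \eqref{eq:leibniz},
\[
\big(i\partial_s+\tfrac\tau2\big)c_{n,k}=\cip{\varphi_{n,k}}{g_n}+2i\cip{\varphi_{n,k}}{\nabla_{\overline w}u_n}-\cip{\varphi_{n,k}}{(\cE\phi_n)_2}+i\cip{\cL\varphi_{n,k}}{v_n}.
\]
We examine the four terms in $L^2(\d s)$.
\begin{itemize}
\item The first is $\Omega_0$ times the $\cT_k$-component of $I_n^*\cD_n\psi_n$, up to $o(1)$. Indeed, the cut-off $\chi_0$ only matters where $|w|\ge\eps/2$.
\item The second vanishes, because $\nabla_w\varphi_{n,k}=0$ and $u_n$ is a limit, together with $\nabla u_n$, of smooth functions compactly supported off the knot.
\item The third has norm at most $C\sup_s\norm{(|w|+\eta_n)\varphi_{n,k}}$, by \eqref{eq:err} and Lemma~\ref{lem:graph}. This tends to $0$.
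\item The fourth equals $i\cip{\cL\varphi_{n,k}}{(1-P_n)v_n}$, since $\varphi_{n,k}$ is parallel. It tends to $0$ by \eqref{eq:rest} and the concentration of $\cL\varphi_{n,k}$.
\end{itemize}
Thus $c_{n,k}$ is bounded in $H^1(0,\ell)$. Along a subsequence it converges, uniformly and weakly in $H^1$, to some $c_k\in\dom\cT_k$. The $\cT_k$-component of $I_n^*\cD_n\psi_n$ then converges weakly to $\cT_kc_k$. By \eqref{eq:rest}, $v_n=v+\sum_kc_k\varphi_{n,k}+o(1)$. As $U_n^{-1}\to U_0^{-1}$ strongly, $\Psi=(\psi,c_1,\dots,c_d)$ has the required properties.
\end{proof}

\subsection{Convergence of the spectra}
Let $\mathcal A$ be the set of $f\in C_0(\R)$ such that
\[
\norm{f(\cD_n)-I_nf(\cD_\infty)I_n^*}\to0 .
\]
It contains $f(\lambda)=(\lambda-i)^{-1}$. To see this, let $\xi_n$ be unit vectors and apply Lemma~\ref{lem:compact} to $\psi_n=(\cD_n-i)^{-1}\xi_n$. Along a subsequence, $I_n^*\xi_n\rightharpoonup(\cD_\infty-i)\Psi$. Compactness of the resolvent gives $f(\cD_\infty)I_n^*\xi_n\to\Psi$ in norm, so $\psi_n-I_nf(\cD_\infty)I_n^*\xi_n\to0$. This applies to every subsequence and every choice of $\xi_n$.

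The set $\mathcal A$ is a closed subspace which is stable under conjugation. It is stable under products, because $I_n^*I_n\to1$ weakly and the operators $f(\cD_\infty)$ are compact. By the Stone--Weierstrass theorem, $\mathcal A=C_0(\R)$.

Let $I$ be a bounded interval with no endpoint in $\Slim(\alpha)$. Taking $f$ supported near the endpoints shows that, for large $n$, $\cD_n$ has no spectrum in a fixed neighborhood of them. Hence $\mathbf 1_I(\cD_n)-I_n\mathbf 1_I(\cD_\infty)I_n^*\to0$ in norm. The maps $I_n$ are asymptotically isometric on the finite-dimensional range of $\mathbf 1_I(\cD_\infty)$. So the projections $\mathbf 1_I(\cD_n)$ and $\mathbf 1_I(\cD_\infty)$ have the same rank for large $n$. This proves Lemma~\ref{lem:conv}. \qed

\end{document}
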